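\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newcommand{\D}{\mathcal{D}}
\newcommand{\qfc}{quasi-$4$-connected}
\newcommand{\ext}[1]{{\rm#1}-enlargement}

\title{Non-Embeddable Extensions of Embedded Minors\\ in Arbitrary Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a graph with a polyhedral embedding in a surface or, more generally, in a pseudosurface. We give an explicit list of graphs, each with at most ten more edges than $G$, with the following property. An arbitrary graph $H$ has a minor in the list if and only if $G$ can be placed in $H$ as a minor in such a way that its embedding does not extend to $H$. Hegde and Thomas proved one implication, for surfaces, when $G$ and $H$ are both weakly $4$-connected. We also determine which outcomes disappear as the connectivity grows, and recover their theorem under weaker hypotheses.
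\end{abstract}

\section{Introduction}
\label{sec:intro}

We first fix some terminology. All graphs are finite and simple, and parallel edges created by a contraction are deleted. A graph $H$ \emph{contains} $G$ if it has a minor isomorphic to $G$. A \emph{branch-vertex} is a vertex of degree at least three. A \emph{segment} is a path between two branch-vertices whose internal vertices have degree two. A \emph{separation} of $H$ is a pair $(A,B)$ with $A\cup B=V(H)$ and no edge from $A-B$ to $B-A$; its \emph{order} is $|A\cap B|$.

Let $H$ be $3$-connected with at least five vertices. It is \emph{weakly $4$-connected} if in every separation $(A,B)$ of order three, $A$ or $B$ spans at most four edges. It is \emph{\qfc} if in every such separation $|A-B|\le1$ or $|B-A|\le1$. The first property implies the second.

Suppose that a non-planar graph $H$ contains a planar graph $G$. One would like to pass to a small minor of $H$ that still contains $G$ and is still non-planar, and to know beforehand what this minor can be. Norin and Thomas~\cite{NT} solved the corresponding problem for subdivisions, and Hegde and Thomas~\cite{HT} solved it for minors when both graphs are weakly $4$-connected. Our aim is to remove that assumption.

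As in those papers, an embedding is described by its face boundaries. A set $\D$ of cycles of a graph, called \emph{disks}, is a \emph{disk system} if
\begin{itemize}
\item[(D1)] every edge lies in exactly two disks,
\item[(D2)] the edges at each vertex have a cyclic order in which any two consecutive edges lie in a common disk, and
\item[(D3)] two distinct disks meet in at most one vertex or in a segment.
\end{itemize}
It is a \emph{weak disk system} if it satisfies (D1) and (D3). In a connected graph of minimum degree at least three, the disk systems are the sets of face boundaries of polyhedral embeddings in surfaces, and a graph that has one is $3$-connected. Weak disk systems allow the surface to be pinched at vertices. Vertices are \emph{confluent} if they lie on a common disk.

To \emph{split} a vertex $v$ is to replace it by adjacent vertices $v_1,v_2$ and to share out its edges between them, at least two to each. The edge $v_1v_2$ is \emph{new}. The split is \emph{conforming} if exactly two disks use an edge given to $v_1$ and an edge given to $v_2$, and these two disks meet only in $v$. We then say that it is \emph{along} each of the two disks. The resulting graph inherits a weak disk system. A \emph{conforming expansion} of $G$ is the result of zero or more conforming splits.

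An \emph{\ext{$i$}} of $G$ is a graph obtained by operation $i$ below. The first nine operations are those of~\cite{HT}.
\begin{enumerate}
\item Join two vertices that are not confluent.
\item For distinct vertices $a,b,c,d$ in this order on a disk, add $ac$ and $bd$.
\item Make a split that is not conforming.
\item For non-adjacent $u,v$ on a disk $C$, make a conforming split of $v$ in which $v_2$ is not on $C$, and add $uv_2$.
\item For an edge $uv$ on disks $C_1,C_2$, make conforming splits of $u$ along $C_1$ and of $v$ along $C_2$, so that $uv$ becomes $u_1v_1$, and add $u_2v_2$.
\item For $u,v,w$ on a disk $C$ with $u$ adjacent to neither $v$ nor $w$, make a conforming split of $u$ along $C$, so that $u_1,u_2,v,w$ occur in this order, and add $u_1v$ and $u_2w$.
\item For non-adjacent $u,v$ on a disk $C$, make conforming splits of both along $C$, so that $u_1,u_2,v_1,v_2$ occur in this order, and add $u_1v_1$ and $u_2v_2$.
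\item For an independent set $X$ of three pairwise confluent vertices that lie on no common disk, add a vertex with neighborhood $X$.
\item Do the same for a set $X$ that spans exactly one edge, and delete that edge.
\end{enumerate}
We call an $8$- or \ext{9} \emph{separating} if $G\backslash X$ is disconnected; in~\cite{HT} this case is excluded from the definition. The \emph{prism} is the complement of a $6$-cycle, and $V_8$ is an $8$-cycle together with its four long diagonals.

\begin{theorem}[\cite{HT}]
\label{thm:HTplanar}
If $G$ and $H$ are weakly $4$-connected, $G$ is planar and not a prism, and $H$ is non-planar and contains $G$, then $H$ contains an \ext{$i$} of $G$ with $i\le7$. Here the disks are the face boundaries of $G$.
\end{theorem}

Two further operations make the connectivity of $H$ unnecessary.
\begin{enumerate}
\setcounter{enumi}{9}
\item (tripod) Take a conforming expansion $G'$ of $G$ and a set $X$ of three vertices on a disk of $G'$, such that every new edge has both ends in $X$. (So there are at most two new edges.) Delete all edges with both ends in $X$, and add two non-adjacent vertices, each with neighborhood $X$. The number of deleted edges is the \emph{rank}.
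\item (Kuratowski sum) Either let $G'=G$ and let $Z$ be a set of at most two vertices on a disk, or let $G'$ arise from $G$ by one conforming split and let $Z=\{v_1,v_2\}$. Take $K\cong K_5$ or $K\cong K_{3,3}$ with $V(K)\cap V(G')=Z$. From $G'\cup K$ delete the edge with both ends in $Z$, if there is one.
\end{enumerate}
The planar case of our result reads as follows.

\begin{theorem}
\label{thm:planar}
Let $G$ be a $3$-connected planar graph on at least five vertices, with its face boundaries as disks. A graph $H$ is non-planar and contains $G$ if and only if it contains an \ext{$i$} of $G$ for some $i\le11$. One can take $i\le10$ if $H$ is $3$-connected, and $i\le9$ if $H$ is \qfc. In these three cases the enlargement has at most $10$, $6$ and $4$ more edges than $G$, respectively, and the first two bounds are best possible.
\end{theorem}

The general form, Theorem~\ref{thm:main}, improves on the main theorem of~\cite{HT} in four ways. First, $H$ is arbitrary, and $G$ need not be weakly $4$-connected. Second, it is enough that the embedding fails to extend for \emph{one} placement of $G$ in $H$, rather than for all of them, and this turns the theorem into an equivalence. Third, axiom (D2) is dropped, so pseudosurfaces are covered, as they are for subdivisions in~\cite{NT}. Fourth, even for the shorter list that applies to \qfc\ $H$, nothing beyond $2$-connectivity is asked of $G$. The theorem can therefore be iterated freely, as we do in Section~\ref{sec:application}.

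Some condition on $G$ has to remain. For $k\ge5$ let $H$ be the join of $K_2$ and a $k$-cycle, a $4$-connected non-planar graph. A minor of $H$ that contains $K_{2,k}$ is a spanning subgraph with all $2k$ edges of the join, and deleting any of the other $k+1$ edges makes $H$ planar. So no constant bound as in Theorem~\ref{thm:planar} holds for $2$-connected planar graphs.

The closest other work is the thesis of Naismith~\cite{Nai}, which describes the minimal non-embeddable extensions of a $3$-connected signed graph embedded in a surface. We have not compared the two lists in detail, and we claim no priority for the special case of $3$-connected $H$ and an unpinched surface, which may overlap with her result. Robertson and Seymour~\cite{RS14} treat subdivisions with highly representative embeddings. Dubois~\cite{Dub} recently bounded the obstructions in a different problem, where the homotopy class of the whole of $H$ is prescribed.

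\section{Main Theorem}
\label{sec:main}

Let $G$ be a connected graph with at least five vertices and minimum degree at least three, and let $\D$ be a weak disk system in $G$. Pinched vertices call for one more operation. It is described in a passage of the arXiv source of~\cite{HT} that is not typeset.
\begin{enumerate}
\setcounter{enumi}{11}
\item (double split) Let $C,D$ be disks that meet only in $v$. Replace $v$ by a path $v_1v_3v_2$ and share out its edges, at least one to $v_3$, so that $C$ and $D$ both run through the whole path and no other disk uses an edge of it.
\end{enumerate}
If (D2) holds, there is no \ext{12}. An \ext{$i$} is \emph{basic} if $i\notin\{10,11\}$.

A \emph{model} of $G$ in $H$ is a subgraph $S$ of $H$ of minimum degree at least two, together with disjoint trees $T_v\subseteq S$ $(v\in V(G))$ covering $V(S)$, such that the remaining edges of $S$ consist of one edge $e_{uv}$ from $T_u$ to $T_v$ for each $uv\in E(G)$. Each disk corresponds to a unique cycle of $S$, its \emph{lift}. The model is \emph{conforming} if the lifts form a weak disk system in $S$. In that case let $\Sigma(S)$ be the space obtained by attaching a disc to $S$ along each lift. The model is \emph{extendable} if it is conforming and the inclusion of $S$ in $\Sigma(S)$ extends to an embedding of $H$.

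If $\D$ comes from a polyhedral embedding in a surface $\Sigma$, then $S$ is extendable exactly when some embedding of $H$ in $\Sigma$ induces the given embedding of $G$ through $S$. In the language of~\cite{HT}, ``$\D$ has no locally planar extension into $H$'' means that no model is extendable.

\begin{theorem}
\label{thm:main}
Let $G$ be a connected graph with at least five vertices and minimum degree at least three, let $\D$ be a weak disk system in $G$, and let $H$ be any graph.
\begin{itemize}
\item[\rm(a)] Some model of $G$ in $H$ is not extendable if and only if $H$ contains an \ext{$i$} of $G$ for some $i\in\{1,\dots,12\}$.
\end{itemize}
Suppose that these equivalent conditions hold.
\begin{itemize}
\item[\rm(b)] If $H$ is $3$-connected, then it contains a basic enlargement or a \ext{10}.
\item[\rm(c)] If $H$ is \qfc\ and $G$ is $2$-connected, then $H$ contains a basic enlargement.
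\item[\rm(d)] If $G$ and $H$ are \qfc, then either $H$ contains a basic enlargement other than a separating $8$- or \ext{9}, or $G$ is a prism and $H$ contains $V_8$.
\end{itemize}
\end{theorem}

The main theorem of Hegde and Thomas \cite[Theorem~2.1]{HT} is the special case of (d) in which (D2) holds, $G$ and $H$ are weakly $4$-connected, and no model is extendable. Their tenth operation is the outcome $V_8$.

\medskip\noindent
{\bf Proof of Theorem~\ref{thm:planar}, assuming Theorem~\ref{thm:main}.}
If $H$ is non-planar, then no model is extendable. If $H$ is planar, then every model is extendable, by Whitney's theorem~\cite{Whi} that the face boundaries of $G$ are unique. This gives the first two assertions, and the numbers of edges can be read off from the operations.

For sharpness let $G$ be the hexagonal antiprism, which is $4$-regular with twelve vertices. The disjoint union of $G$ and $K_5$ shows that $10$ is best possible. Next let $X$ consist of alternate vertices of a hexagonal face, and obtain $H$ by adding vertices $p,q$ with neighborhood $X$. Then $H$ is $3$-connected and non-planar. Let $H'$ be a non-planar minor of $H$ that contains $G$. Deleting or contracting any of the six edges at $p$ and $q$ makes $H$ planar, so $H'$ retains them. Since $p$ and $q$ have degree three, each of the twelve trees of a model in $H'$ has a vertex other than $p,q$. Hence $H'$ is a subgraph of $H$, and each vertex of $V(G)-X$ is a tree by itself and uses all four of its edges. As $X$ is independent, $H'=H$.~\qed

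\section{Outline of Proof}
\label{sec:outline}

We use two known results. Let $S$ be a subgraph of $H$. An \emph{$S$-path} is a path of positive length that has its ends in $S$ and no other vertex or edge in $S$. An \emph{$S$-bridge} is either an $S$-path of length one, or a component of $H\backslash V(S)$ together with its edges to $S$. Its vertices in $S$ are its \emph{attachments}. A bridge is \emph{rigid} if no segment of $S$ includes all its attachments, and an $S$-path is \emph{rigid} if no segment includes both its ends. A \emph{rerouting} replaces a subpath of a segment by an $S$-path with the same ends.

We say that $H$ is \emph{$3$-connected relative to} $W\subseteq V(H)$ if it has no separation $(A,B)$ of order at most two with $W\subseteq A$ and $B-A\neq\emptyset$. The first result goes back to Tutte, and is an immediate consequence of \cite[(3.1)]{NT}.

\begin{theorem}
\label{thm:rigid}
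Let $S\subseteq H$ be a subdivision of a graph of minimum degree at least three, and let $H$ be $3$-connected relative to the set of branch-vertices of $S$. Then some sequence of reroutings turns $S$ into a subgraph all of whose bridges are rigid.
\end{theorem}

Let $C$ be a cycle. A \emph{cross} on $C$ is a pair of disjoint $C$-paths whose ends alternate on $C$. A \emph{tripod} on $C$ consists of a subdivision $\Theta$ of $K_{2,3}$ and three disjoint paths, its \emph{legs}, from the three vertices of degree two of $K_{2,3}$ to $C$. The legs may have length zero, they meet $\Theta$ only in their first vertices, and the tripod meets $C$ only in their last vertices. The vertices of a cross or tripod on $C$ are its \emph{feet}.

\begin{theorem}[{\cite[(2.4)]{RS9}; see also \cite[Theorem~3.1]{Moh}}]
\label{thm:disc}
Let $C$ be a cycle in a graph $J$ that is $3$-connected relative to $V(C)$. Then $J$ can be drawn in a closed disc with boundary $C$, or $J$ has a cross or a tripod on $C$.
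\end{theorem}

Apart from separations of order at most two, these theorems reduce the failure of extendability to a bridge that fits in no disk, a cross, or a tripod. In Section~\ref{sec:reduce} we contract each of these to an enlargement, keeping track of the rank whenever a \ext{10} appears. In Section~\ref{sec:eliminate} we remove \ext{10}s when $H$ is \qfc, by considering one of largest rank. Section~\ref{sec:proof} handles the small separations and the converse.

The plan of passing to an expansion and then contracting its new edges is that of~\cite{HT}, and Lemmas~\ref{lem:jump} and~\ref{lem:branchcross} extend Lemmas~7.1 and~7.2 there. Other borrowed arguments are credited where they occur. We do not use the main theorems of \cite{HT} or \cite{NT}.

\section{Preliminaries}
\label{sec:prelim}

Until Section~\ref{sec:application}, $G$ and $\D$ are as in Theorem~\ref{thm:main}, and models and enlargements are those of $G$ unless we say otherwise. After modifying a model we tacitly delete vertices of degree one until none is left.

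Let $S$ be a model. The edges of the trees $T_v$ are \emph{tree edges}. The \emph{sides} of an edge $f$ of $T_v$ are the two components of $T_v\backslash f$. A side \emph{carries} the edge $vw$ if it includes an end of $e_{vw}$. Each side carries at least one edge, and a lift uses $f$ exactly when its disk uses an edge carried by each side.

No segment of $S$ includes two of the edges $e_{uv}$. Hence every cycle of $S$ has at least three branch-vertices, and two distinct vertices lie on at most one segment. By (D3) for $G$, two distinct lifts are disjoint or meet in a path. Thus $S$ is conforming if and only if
\begin{itemize}
\item[(M1)] every edge of $S$ lies in exactly two lifts, and
\item[(M2)] whenever two lifts share two edges with a common end, that end has degree two.
\end{itemize}
Together, these conditions are preserved by subdividing an edge and by contracting a tree edge. So the conforming models are the subdivisions of conforming expansions. A model of a conforming expansion is also a model of $G$, with the same lifts. To \emph{slide} a vertex of degree two to another vertex of its segment is to contract the path between them; this leaves a conforming model.

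In a conforming model we refer to the lifts as disks, under their old names. From (D1) and (D3) we obtain the following.
\begin{itemize}
\item[(F)] Two distinct vertices lie on more than one disk if and only if they lie on a common segment. In that case the disks through both are the two that include the segment. In particular, disks are induced cycles.
\end{itemize}
Three edges with a common end $m$ form a \emph{closed triple} if every two of them lie on a common disk. By (M1), no disk then uses both an edge of the triple and an edge at $m$ outside the triple.

\begin{lemma}
\label{lem:nonconf}
If $H$ has a non-conforming model, then it contains a $3$- or \ext{12}.
\end{lemma}

\emph{Proof:}
Suppose that an edge $f$ violates (M1). Then $f$ is a tree edge, and each of its sides carries at least two edges. Contracting all other tree edges gives a \ext{3}.

So assume that (M1) holds, and that the lifts of $C$ and $D$ share edges $f,g$ with a common end $m\in V(T_v)$ of degree at least three. If $C$ and $D$ meet only in $v$, then $f,g$ are tree edges, and contracting all other tree edges gives a \ext{12}. Otherwise $C$ and $D$ share an edge $vw$, and we may assume that their lifts run from $m$ to $e_{vw}$ through $f$ (possibly $f=e_{vw}$). Then $g$ is a tree edge, and each of its sides carries at least two edges. Contracting all other tree edges gives a split, which is not conforming because $C$ and $D$ share $vw$.~\qed

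\begin{lemma}
\label{lem:triple}
Let $X$ be a set of three vertices of $G$ that lie on no common disk. Obtain $G^+$ by adding a vertex $q$ with neighborhood $X$ and deleting at most one edge of $G[X]$. Then $G^+$ contains a $1$- or \ext{3}, or an $8$- or \ext{9} with the same set $X$.
\end{lemma}

\emph{Proof:}
Suppose that $G[X]$ has two edges $ac,bc$, chosen to include the deleted edge if there is one. No disk uses both. Deleting both of them leaves a split of $c$ into $c$ and $q$ whose new edge lies in four lifts, and this is a \ext{3}.

So assume that $G[X]$ has at most one edge, and that this edge has been deleted. If the vertices of $X$ are pairwise confluent, we have an $8$- or \ext{9}. If $a,b\in X$ are not confluent, we may assume that the edge of $G[X]$, if any, is incident with $a$. Then $G^+/qa$ contains a \ext{1}.~\qed
\medskip

Let $S$ be a conforming model and $X$ a set of three vertices on a disk. Let $S^X$ be obtained from $S$ by deleting the edges of $S[X]$ and adding two non-adjacent vertices with neighborhood $X$.

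\begin{lemma}
\label{lem:tripod}
If no segment of $S$ includes $X$, then $S^X$ contains a \ext{10} of rank at least $|E(S[X])|$.
\end{lemma}

\emph{Proof:}
If two vertices of $X$ lie on a segment $Z$, slide them apart to the ends of $Z$. Then slide the third, if it has degree two, to an end of its segment that is not on $Z$. If no two vertices of $X$ lie on a segment, slide each of them that has degree two to the next branch-vertex in a fixed direction around the disk. In both cases $X$ becomes a set of three distinct branch-vertices.

Now suppress the vertices of degree two, and repeatedly contract a new edge with at most one end in $X$. No edge with both ends in $X$ is ever contracted, so all these steps can be performed in $S^X$. Deleting the edges that have appeared inside $X$ gives the required enlargement.~\qed
\medskip

The hypothesis of Lemma~\ref{lem:tripod} holds whenever $S[X]$ has a path of length two whose middle vertex is a branch-vertex.

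\begin{lemma}
\label{lem:reroute}
Let $S'$ be obtained from a conforming model $S$ in $H$ by a rerouting. Then $S'$ is a conforming model, and an embedding of $H$ witnesses that $S$ is extendable if and only if it witnesses that $S'$ is.
\end{lemma}

\emph{Proof:}
The graphs $S$ and $S'$ are subdivisions of the same expansion. Let $R\subseteq S$ be replaced by $Q$, and take an embedding of $H$ in $\Sigma(S)$. By (F), the path $Q$ is drawn in one of the two faces of $S$ incident with $R$. The closures of these faces together form a closed disc, and $S'$ divides this disc into two faces bounded by the corresponding lifts in $S'$. The other faces are unchanged. The converse follows by symmetry.~\qed

\section{From Jumps and Crosses to Enlargements}
\label{sec:reduce}

Let $S$ be a conforming model in $H$. A \emph{jump} is an $S$-path whose ends are not confluent. A \emph{rigid cross} is a cross on a disk that consists of two rigid $S$-paths. In each proof of this section, finding a non-conforming model is enough, by Lemma~\ref{lem:nonconf}.

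\begin{lemma}
\label{lem:jump}
If a conforming model in $H$ has a jump, then $H$ contains a basic enlargement or a \ext{10} of rank three.
\end{lemma}

\emph{Proof:}
Let the jump $P$ have ends $x\in V(T_u)$ and $y\in V(T_v)$.

\textbf{Case 1:} $u=v$. Let $f$ and $g$ be the first and last edges of the path from $x$ to $y$ in $T_v$. The two disks through $f$ include $x$ and the two through $g$ include $y$, so these four disks are distinct. Replace $T_v$ by $(T_v\cup P)\backslash g$. In the new model all four lifts use $f$, contrary to (M1).

\textbf{Case 2:} $u$ and $v$ are distinct and non-adjacent. If they are not confluent, we obtain a \ext{1}. Otherwise they lie on exactly one disk $C$, and we may assume that $y$ is not on $C$. Let $f$ be an edge of $T_v$ that separates $y$ from $C\cap T_v$, and let $I$ be the set of edges carried by the side that includes $y$. Contract all other tree edges, and shrink $P$ to an edge. If $|I|\ge2$, the result is a \ext{4}. If $I=\{vw\}$, then $w$ is not on $C$ by (F). So no disk includes $u,v,w$, and Lemma~\ref{lem:triple} applies.

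\textbf{Case 3:} $u$ and $v$ are adjacent. Let $C_1,C_2$ be the disks through $uv$. Suppose that $x$ is on neither. Then some edge of $T_u$ separates $x$ from $(C_1\cup C_2)\cap T_u$. If we use $P$ in place of $e_{uv}$, this edge lies in the lifts of $C_1$ and $C_2$ as well as in its two former lifts, contrary to (M1). The same applies to $y$. We may therefore assume that $x$ is on $C_1$ but not $C_2$, and $y$ is on $C_2$ but not $C_1$.

Let $f\in E(T_u)$ separate $x$ from $C_2\cap T_u$, and let $g\in E(T_v)$ separate $y$ from $C_1\cap T_v$. Then $f$ is on $C_1$ and $g$ is on $C_2$. If the side of $f$ that includes $x$ and the side of $g$ that includes $y$ both carry at least two edges, contracting all other tree edges gives a \ext{5}.

So by symmetry assume that the first of these sides carries a single edge $uw$, necessarily an edge of $C_1$. We may regard this side as part of $T_w$ instead. Applying Case~2 and the first paragraph of Case~3 to $w$ and $v$, we may assume that $wv$ is an edge and that $y$ is on the disk $C_3\ne C_1$ through $wv$. Thus $C_1$ is the triangle $uvw$, and $g$ is on $C_3$.

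Return to the original trees, and contract all tree edges except $f$ and $g$. Let $q$ be the vertex corresponding to $x$, and let $p,v$ be the ends of $g$, where $v$ corresponds to $y$. Then $q$ subdivides $uw$, the path $P$ gives an edge $qv$, and $pu,pw,pv$ form a closed triple. If $p$ has no other edges, this is a \ext{10} of rank three with $X=\{u,v,w\}$. Otherwise put $q$ in $T_u$ and use $qv$ in place of $pu$. The lifts of $C_1$ and $C_3$ then share $pw$ and $pv$, and $p$ has degree at least three, contrary to (M2).~\qed
\medskip

The first step of the next proof follows \cite[(4.1)]{NT}.

\begin{lemma}
\label{lem:bridge}
Let $S$ be a conforming model in $H$, and suppose that no disk includes all attachments of some $S$-bridge. Then $H$ contains a basic enlargement or a \ext{10} of rank at least two.
\end{lemma}

\emph{Proof:}
Take a minimal set $\{x_1,\dots,x_k\}$ of attachments that lie on no common disk. By Lemma~\ref{lem:jump} we may assume that $k\ge3$. Then $H$ contains $S$ together with a new vertex $q$ adjacent to $x_1,\dots,x_k$. Let $D_i$ be a disk through all of these vertices except $x_i$. The disks $D_i$ are distinct.

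Suppose that $k\ge4$. Each $x_i$ lies on three disks, and so is a branch-vertex. By (D3), $k=4$, every two of the $x_i$ are the ends of a segment, and each $D_i$ is the union of three of these segments. So the $x_i$ correspond to the vertices of a $K_4$ in $G$ whose triangles are disks. Since $G$ is connected and has at least five vertices, some vertex $u$ of this $K_4$ has an edge outside it. Contract $S$ to $G$, put $q$ in $T_u$, and use edges at $q$ in place of the three edges of the $K_4$ at $u$. Then $uq$ lies in no lift, contrary to (M1).

So $k=3$. Let $x_i\in V(T_{u_i})$. If no disk includes $u_1,u_2,u_3$, then they are distinct and Lemma~\ref{lem:triple} applies. So let a disk $C$ include them. We claim that, after renumbering and contracting edges of $S$, there is a vertex $m$ such that $mx_1,mx_2,mx_3$ form a closed triple and $mx_1$ is a tree edge.

If the $u_i$ are distinct, we may assume that $x_1$ is not on $C$. By (F), the disk $C$ shares $u_1u_3$ with $D_2$ and shares $u_1u_2$ with $D_3$. Take an edge of $T_{u_1}$ that separates $x_1$ from $C\cap T_{u_1}$. It lies on $D_2$ and $D_3$, and contracting all other tree edges proves the claim.

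Otherwise we may assume that $u_1=u_2$. If $u_3=u_1$, let $T=T_{u_1}$. If not, then $u_1u_3$ is an edge of both $D_1$ and $D_2$, and we let $T$ be the tree formed by $T_{u_1}$, $T_{u_3}$ and $e_{u_1u_3}$. Each $D_i$ includes the path of $T$ between the two attachments other than $x_i$. So the vertex $m$ common to these three paths differs from $x_1,x_2,x_3$, and it lies in $T_{u_1}$. The path of $T$ from $m$ to $x_i$ lies on two disks, and hence in a segment. Shrinking each of these paths to an edge proves the claim.

If $m$ has degree at least four, replace $mx_2,mx_3$ by $qx_1,qx_2,qx_3$. This gives a model in which $mx_1$ lies in no lift. If $m$ has degree three, then $x_2x_1x_3$ is a path on a disk of $S/mx_1$, and $x_1$ is a branch-vertex there. With $m$ and $q$ as the two added vertices, $H$ contains $(S/mx_1)^{\{x_1,x_2,x_3\}}$, and Lemma~\ref{lem:tripod} applies.~\qed

\begin{lemma}
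\label{lem:branchcross}
If $H$ contains a \ext{2} of a conforming expansion $G'$ of $G$, then it contains a basic enlargement or a \ext{10} of rank three.
\end{lemma}

\emph{Proof:}
Choose $G'$ with the fewest new edges. Let the added edges be $x_1x_3$ and $x_2x_4$, where $x_1,x_2,x_3,x_4$ lie on a disk $C$ in this order. Every new edge joins two of the $x_i$, for otherwise it could be contracted. By (F) it is an edge of $C$.

Suppose that $x_1x_2$ is new and $x_2x_3$ is an edge. Using $x_1x_3$ in place of $x_2x_3$ gives another model, which we may assume is conforming. In it $x_2$ is not on $C$, and no disk has gained a vertex other than $x_1$. Since $C$ was the only disk through $x_2$ and $x_4$, the edge $x_2x_4$ is now a jump, and Lemma~\ref{lem:jump} applies.

By symmetry we may thus assume that no new edge shares an end with another edge of $G'$ joining two of the $x_i$. Then there are zero, one or two new edges, and we have a $2$-, $6$- or \ext{7}, respectively.~\qed

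\begin{lemma}
\label{lem:cross}
If a conforming model in $H$ has a rigid cross, then $H$ contains a basic enlargement or a \ext{10} of rank at least two.
\end{lemma}

\emph{Proof:}
Among all rigid crosses of conforming models in minors of $H$, choose one with as many feet at branch-vertices as possible. Let the model be $S$, and let the feet be $x_1,x_2,x_3,x_4$, in this order on a disk $C$. Write $(a,b)$ for the open arc of $C$ from $a$ to $b$ in this direction. By (F), rigidity says that each of the four arcs $(x_{i-1},x_{i+1})$ includes a branch-vertex, with indices taken modulo four.

By Lemma~\ref{lem:branchcross} we may assume that $x_1$ has degree two. By symmetry we may assume that $(x_1,x_2)$ includes a branch-vertex; let $m$ be the first. Sliding $x_1$ to $m$ must destroy rigidity, so $m$ is the only branch-vertex in $(x_1,x_3)$. There is at most one branch-vertex in $\{x_4\}\cup(x_4,x_1)$, for otherwise we could slide $x_1$ back to the last one and keep rigidity. If there is one and it is not $x_4$, slide $x_4$ to it.

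Now $m$ is the only branch-vertex in $(x_4,x_3)$. Each of $x_1,x_2$ is joined to $X=\{x_4,m,x_3\}$ by two arcs of $C$ and one path of the cross. Let $S_1$ be obtained from $S$ by replacing the arcs from $x_4$ to $m$ and from $m$ to $x_3$ by edges. Then $H$ contains $S_1^X$, and Lemma~\ref{lem:tripod} applies.~\qed

\begin{lemma}
\label{lem:threeconn}
Let $S$ be a non-extendable model in $H$, and let $H$ be $3$-connected relative to the set of branch-vertices of $S$. Then $H$ contains a basic enlargement or a \ext{10}.
\end{lemma}

\emph{Proof:}
We may assume that $S$ is conforming. By Theorem~\ref{thm:rigid} and Lemma~\ref{lem:reroute} we may assume that all $S$-bridges are rigid. By Lemma~\ref{lem:bridge} we may assign each bridge to a disk that includes its attachments. Let $H_C$ be the union of the disk $C$ and the bridges assigned to it; this graph is $3$-connected relative to $V(C)$. As $S$ is not extendable, Theorem~\ref{thm:disc} gives a disk $C$ such that $H_C$ has a cross or a tripod on $C$.

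Suppose first that there is a cross, and choose one, $P_1,P_2$, with as many rigid paths as possible. Let $P_1$ have ends $x_1,x_3$, and let $P_2$ have ends $x_2,x_4$. By Lemma~\ref{lem:cross} we may assume that $x_1,x_3$ lie on a segment $Z\subseteq C$, with $x_2$ between them on $Z$.

We claim that $x_4\notin V(Z)$. Suppose otherwise. Since bridges are rigid, there is a path $Q$ in $H_C$ from an internal vertex of $P_1$ or $P_2$ to a vertex $w\in V(C)-V(Z)$, with no other vertex in $C\cup P_1\cup P_2$. By symmetry let $Q$ start on $P_1$. One end of $P_1$ lies between $x_2$ and $x_4$ on $Z$. The path in $P_1\cup Q$ from this end to $w$ is rigid and forms a cross with $P_2$, contrary to our choice. This proves the claim, and so $P_2$ is rigid.

Since the bridge of $P_1$ is rigid, there is a path $Q$ in $H_C$ from an internal vertex $z$ of $P_1$ to a vertex $w\in V(C\cup P_2)-V(Z)$, with no other vertex in $C\cup P_1\cup P_2$. If $w$ is on $P_2$, contract the part of $P_2$ from $w$ to $x_4$. If not, we may assume that the path in $P_1\cup Q$ from $x_1$ to $w$ forms a cross with $P_2$. This path is not rigid, by our choice, so $x_4$ lies between $x_1$ and $w$ on a segment; slide $x_4$ to $w$. In either case $z$ and $x_2$ are now each joined to $X=\{x_1,x_3,x_4\}$. So $H$ contains $S_1^X$, where $S_1$ is obtained from $S$ by replacing the part of $Z$ between $x_1$ and $x_3$ by an edge. No segment includes $X$, and Lemma~\ref{lem:tripod} applies.

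We may therefore assume that $H_C$ has no cross, and so has a tripod on $C$. If no segment includes its feet, Lemma~\ref{lem:tripod} applies. So let the feet $a,b,c$ lie on a segment $Z$ in this order. Since bridges are rigid, there is a path $Q$ in $H_C$ from a vertex of the tripod not on $C$ to a vertex $w\in V(C)-V(Z)$, with no other vertex on the tripod or on $C$. If $Q$ starts on a leg, divert that leg along $Q$. No segment includes the new feet, and Lemma~\ref{lem:tripod} applies. Otherwise $Q$ starts in one of the two components left when the legs are deleted from the tripod. A path from $w$ to $b$ through this component and a path from $a$ to $c$ through the other form a cross, a contradiction.~\qed

\section{From Tripods to Basic Enlargements}
\label{sec:eliminate}

The next lemma is \cite[Lemma~4.6]{HT}, where it is credited to Johnson and Thomas. We repeat the argument because our connectivity hypothesis is weaker.

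\begin{lemma}
\label{lem:twins}
Let a \qfc\ graph $H$ contain a graph $G_1$. Let $p,q$ be vertices of $G_1$ with the same neighborhood $X$, an independent set of size three, and suppose that $R=V(G_1)-X-\{p,q\}$ has at least two vertices. Then $H$ contains a graph obtained from $G_1$ by
\begin{itemize}
\item[\rm(i)] adding an edge $pr$ with $r\in R$, or
\item[\rm(ii)] splitting some $x\in X$ into $x'$ adjacent to $p$ and $x''$ adjacent to $q$. Here the edges from $x$ to $R$ are divided into non-empty sets $N'$ and $N''$, given to $x'$ and $x''$, respectively.
\end{itemize}
\end{lemma}

\emph{Proof:}
Choose a model of $G_1$ in $H$ with $\sum_{x\in X}|V(T_x)|$ minimum. Suppose that $e_{px}$ and $e_{qx}$ have different ends in $T_x$, and take an edge of $T_x$ between these ends. Each of its sides carries an edge to $R$, for otherwise that side could be moved to $T_p$ or $T_q$. So (ii) holds.

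We may thus assume that $e_{px}$ and $e_{qx}$ have a common end $t_x$, for each $x\in X$. Since $H$ is \qfc, it has a path from $T_p\cup T_q$ to the rest of the model that avoids the three vertices $t_x$. Take a minimal such path; by symmetry it starts in $T_p$. If it ends in $T_r$ for some $r\in R$, then (i) holds. If it ends in $T_x$ for some $x\in X$, use it in place of $e_{px}$, and the first paragraph gives (ii).~\qed

\begin{lemma}
\label{lem:notripod}
Let $G$ be $2$-connected and let $H$ be \qfc. If $H$ contains a \ext{10}, then it contains a basic enlargement.
\end{lemma}

\emph{Proof:}
Suppose not. Choose a \ext{10} $G_1$ contained in $H$ with largest rank $\rho$ and, subject to that, with the fewest new edges. Let $G'$ and $X$ be as in the definition, let $C$ be the disk through $X$, and let $p,q$ be the added vertices. By (F) the edges of $G'[X]$ lie on $C$. Lemmas~\ref{lem:nonconf} and \ref{lem:jump}--\ref{lem:cross} give the following for every minor of $H$.
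\begin{itemize}
\item[(1)] Every model is conforming.
\item[(2)] If $\rho\le2$, then no model has a jump, and there is no \ext{2} of a conforming expansion.
\item[(3)] If $\rho\le1$, then no model has a rigid cross, and the attachments of each bridge lie on a disk.
\end{itemize}
Apply Lemma~\ref{lem:twins} to $G_1$. We write $X=\{x,y,z\}$, with the names chosen as convenient. Adjacency within $X$ always refers to $G'$.

\textbf{Case 1:} outcome (i) holds and $r$ is on $C$. Let $x,y,r,z$ occur on $C$ in this order. Then $y,z$ are not adjacent, so $\rho\le2$. Contracting $px$ and $qy$ restores the edges of $G'[X]$ and adds $xr$ and $yz$. This contradicts (2).

\textbf{Case 2:} outcome (i) holds and $r$ is not on $C$. For any naming of $X$, contracting $qx$ restores the edges of $G'[X]$ at $x$ and leaves $p$ adjacent to $y,z,r$. If $\rho\le1$, choose $y,z$ non-adjacent. Then no disk includes $y,z,r$, contrary to (3). So $\rho\ge2$.

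If $yz$ is an edge, we may regard $p$ as subdividing it. Then $r$ is on the disk other than $C$ through $yz$. Indeed, otherwise $pr$ is a jump. For $\rho=2$ this contradicts (2). For $\rho=3$ the disk $C$ is a triangle, so $G'=G$, and Lemma~\ref{lem:triple} applied to $\{y,z,r\}$ gives a basic enlargement.

Now rename so that $xy$ and $xz$ are edges. By the last paragraph, the disks other than $C$ through these edges both include $x$ and $r$. By (F), $xr$ is an edge, and $xy,xz,xr$ form a closed triple. Moreover $x$ has degree three in $G'$. For otherwise we could use $py,pz,pr$ in place of the triple, with $q$ supplying $yz$ if needed, and the edge $xp$ would lie in no lift, contrary to (1).

If $\rho=3$, the same holds for $y$ and $z$. Then $r$ is a cut-vertex of $G'=G$, a contradiction. So $\rho=2$. The graph $G_1/xr$ consists of $G'\backslash x$ and the vertices $p,q$, each with neighborhood $X'=\{r,y,z\}$. If $G'=G$, then Lemma~\ref{lem:triple} gives a basic enlargement, because $C$ is the only disk through $y$ and $z$, and $r$ is not on $C$. Otherwise we may assume that $xy$ is new. Then $ryz$ is a path on a disk of $G'/xy$, and $G_1/xr$ contains $(G'/xy)^{X'}$. This is a \ext{10} of rank at least two with fewer new edges, contrary to our choice.

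\textbf{Case 3:} outcome (ii) holds, with $x$ the vertex that is split. Contracting $py$ and $qz$ produces edges $x'y$, $x''z$ and $yz$. So we obtain a model $S$, in which $x'$ has the edges $N'$ and also $xy$ if it exists, while $x''$ has the edges $N''$ and also $xz$ if it exists. By the symmetry between $p$ and $q$, we are free to exchange $N'$ and $N''$.

Suppose that $x$ has a neighbor in $X$, say $y$. Let $D\ne C$ be the other disk through $xy$. Its second edge at $x$ goes to $R$, and we may assume that it lies in $N''$. Then $D$ includes the path $x''x'y$ in $S$, and $x'$ has degree at least three. By (M2), $C$ does not use $x'x''$. Hence $x''$ is not on $C$ and $xz$ is not an edge. But then $\rho\le2$ and $x''z$ is a jump, contrary to (2).

So $x$ has no neighbor in $X$, and $\rho\le1$. If $x'$ or $x''$ is not on $C$, then $x'y$ or $x''z$ is a jump, contrary to (2). Hence, after exchanging $N'$ and $N''$ if necessary, $x',x'',y,z$ occur on $C$ in this order. The edges $x'y$ and $x''z$ form a cross. It is rigid, because $y$, $z$ and the two neighbors of $x$ on $C$ are four distinct branch-vertices. This contradicts (3).~\qed
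\medskip

The last lemma of this section follows the case division of \cite[Lemma~6.2]{HT}.

\begin{lemma}
\label{lem:nosep}
Let $G$ and $H$ be \qfc, and let $H$ contain a separating $8$- or \ext{9}. Then $H$ contains an \ext{$i$} with $i\le4$ or a non-separating \ext{9}, or $G$ is a prism and $H$ contains $V_8$.
\end{lemma}

\emph{Proof:}
Let the enlargement be formed by adding $q$ with neighborhood $X=\{x,y,z\}$. In a \qfc\ graph every separating set of size three is the neighborhood of a vertex, so $X$ is the neighborhood of some $p\in V(G)$. The three edges at $p$ form a closed triple. Since $X$ spans at most one edge and $G$ has minimum degree at least three, $G$ has at least two vertices outside $X\cup\{p\}$. So Lemma~\ref{lem:twins} applies.

Suppose that outcome (i) holds. If $p,r$ are not confluent, we obtain a \ext{1}, using $q$ to restore the edge of $G[X]$ if there is one. Otherwise let $r$ lie on the disk through the path $ypz$. Then $y,z$ are not adjacent, and we may assume that the edge of $G[X]$, if any, is $xy$. Contracting $qy$ gives a \ext{2} with added edges $yz$ and $pr$.

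So outcome (ii) holds at $x$. Suppose that $xy$ is an edge of $G$, so that the triangle $xpy$ is a disk. By the symmetry between $p$ and $q$, we may assume that the other disk through $xy$ uses an edge of $N'$. Delete $qz$ and contract $qy$. We obtain a split of $x$ in which both of these disks include the path $x'x''y$. By (M2) this is a \ext{3}.

We may thus assume that $x$ has no neighbor in $X$, and that $|N''|\ge|N'|$. Let $D_y$ and $D_z$ be the disks through the paths $xpy$ and $xpz$. Suppose that $|N''|\ge2$. Then $H$ contains the split of $x$ that gives $N''$ to $x''$ and all other edges to $x'$, and we may assume that this split is conforming. By (M2), $x''$ is not on both $D_y$ and $D_z$; say it is not on $D_y$. Contracting $qy$ gives a \ext{4}.

So $x$ has degree three. Let its neighbors be $p,r_1,r_2$, with $r_1$ on $D_y$ and $r_2$ on $D_z$. We may assume that $x'$ is adjacent to $r_1$ and $x''$ to $r_2$. Contracting $qy$ gives $G$ with $xr_2$ subdivided and the subdividing vertex joined to $y$. No disk includes $x,y,r_2$, since $D_y$ is the only one through $x$ and $y$. By Lemma~\ref{lem:triple} we may assume that $\{x,y,r_2\}$ separates $G$. It is then the neighborhood of a neighbor of $x$, which can only be $r_1$. Symmetrically, we may assume that $r_2$ has neighborhood $\{x,z,r_1\}$.

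Now $\{y,z\}$ separates $\{p,x,r_1,r_2\}$ from any further vertex. So there is none, $yz$ is an edge, and $G$ is a prism. The graph of outcome (ii) is the cycle $x'pzr_2r_1yqx''$ with its four long diagonals, that is, $V_8$.~\qed

\section{Proof of the Main Theorem}
\label{sec:proof}

We start with the ``if'' part of Theorem~\ref{thm:main}(a).

\begin{lemma}
\label{lem:converse}
If $H$ contains an enlargement, then some model in $H$ is not extendable.
\end{lemma}

\emph{Proof:}
The property that every model is extendable passes to minors. For deletions this is clear. A model in $H/f$ comes from a model $S$ in $H$ such that $f$ is a tree edge of $S$ or has at most one end in $S$, and we may contract $f$ in an embedding of $H$ in $\Sigma(S)$. So we may assume that $H$ is an \ext{$i$}.

For $i\in\{3,12\}$ the graph $H$ is itself a non-conforming model. For $i\in\{1,4,5,9\}$ it is a model together with a jump. For $i=8$ the added vertex has neighbors on no common disk. For $i\in\{2,6,7\}$ the two added edges form a cross, and by (F) both must be drawn in the same face.

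Let $i=10$, let $X=\{a,b,c\}$ lie on the disk $C$, and let $p,q$ be the added vertices.
\begin{itemize}
\item If the rank is zero, take $G'$ as the model. Both $p$ and $q$ must be drawn inside $C$, which is impossible.
\item If $ab$ is the only deleted edge, replace it by $apb$. Then $pc$ and $aqb$ form a cross, and both must be drawn inside $C$.
\item If the deleted edges are $ab$ and $ac$, replace them by $apb$ and $aqc$. Then $pc$ and $qb$ form a cross, and both must be drawn inside $C$.
\item If the rank is three, put $p$ in $T_c$, use $pa,pb$ in place of $ca,cb$, and replace $ab$ by $aqb$. Then no lift includes both ends of $qc$.
\end{itemize}

Finally let $i=11$. If $|Z|\le1$, take $G$ as the model. Then $K$ would be drawn in a closed face, which is impossible. So let $Z=\{s,t\}$ and $K^-=K\backslash st$, where $K^-=K$ if $st\notin E(K)$. If $s,t$ are not adjacent in $G'$, take $G'$ as the model. Since $K\backslash Z$ is connected, $K^-$ would be drawn in a closed face. If $s,t$ are adjacent in $G'$, replace $st$ by a path of $K^-$. Since $K^-$ is $2$-connected, by (F) it would be drawn in the union of the two closed faces along this path. In both cases $K^-$ would be drawn in a closed disc with $s,t$ on the boundary, making $K$ planar.~\qed

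\medskip\noindent
{\bf Proof of Theorem~\ref{thm:main}.}
Part (b) follows from Lemma~\ref{lem:threeconn}. Part (c) follows from (b) and Lemma~\ref{lem:notripod}, and (d) follows from (c) and Lemma~\ref{lem:nosep}. By Lemma~\ref{lem:converse}, it remains to show that if $S$ is a non-extendable model in $H$, then $H$ contains an enlargement. We use induction on $|V(H)|$.

By Lemmas~\ref{lem:nonconf} and~\ref{lem:threeconn} we may assume that $S$ is conforming, and that $H$ has a separation $(A,B)$ of order at most two with $B-A\ne\emptyset$ and all branch-vertices of $S$ in $A$. Choose it with minimum order. Every cycle of $S$ has three branch-vertices. So either $S\subseteq H[A]$, or the order is two and $S$ meets $B-A$ in the interior of a single path, whose ends are the two vertices of $A\cap B$ and are non-adjacent in $S$.

Suppose that the order is at most one. By induction we may assume that $S$ is extendable in $H[A]$. Then $H[B]$ is not planar, for otherwise it could be added inside a face. By Kuratowski's theorem $H[B]$ has a subdivision of $K_5$ or $K_{3,3}$. This meets $S$ in at most one vertex, and we obtain an \ext{11} with $|Z|\le1$.

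So let $A\cap B=\{s,t\}$. Let $H_A$ and $H_B$ be obtained from $H[A]$ and $H[B]$ by adding $st$ if it is absent. By the minimality of the order, $H_A$ is a minor of $H$. Let $S_A$ be the model in $H_A$ obtained from $S$ by replacing its path through $B-A$, if any, by $st$. By induction we may assume that $S_A$ is extendable in $H_A$. Then $H_B$ is not planar, for otherwise $H[B]$ could be drawn in a thin disc along the edge $st$, and $S$ would be extendable.

The next step is standard; compare~\cite{Sey}. Take a subdivision in $H_B$ of some $K\in\{K_5,K_{3,3}\}$. By Menger's theorem and the minimality of the order, there are two disjoint paths from $\{s,t\}$ to this subdivision. Contract them, and move their ends along segments to distinct branch-vertices, moving them apart if they lie on the same segment. The edge $st$ is not contracted. Hence $H[B]$ can be reduced by deletions and contractions to a copy of $K$ in which $s,t$ are distinct vertices, less the edge $st$ if $K$ has it.

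If $st\in E(S_A)$, let $P$ be the edge $st$. Otherwise Menger's theorem and the minimality of the order give an $S_A$-path $P$ in $H_A$ that uses $st$. Let the ends of $P$ lie in the trees $T_u$ and $T_v$ of $S_A$. They are confluent, because $S_A$ is extendable. Contract the edges of $P$ other than $st$.

If $u\ne v$, contracting all tree edges gives an \ext{11} with $Z=\{u,v\}$. If $u=v$, choose an edge $f$ of $T_v$ between the ends of $P$, taking $f=st$ if $st\in E(S_A)$. Delete $f$ and contract all other tree edges. If both sides of $f$ carry at least two edges, we obtain an \ext{11} based on a conforming split of $v$. If one side carries only $vw$, then contracting $e_{vw}$ as well gives an \ext{11} with $Z=\{v,w\}$.~\qed

\section{An Application}
\label{sec:application}

Hegde and Thomas apply their theorem twice to dispose of the two embeddings of the Petersen graph in the projective plane. Theorem~\ref{thm:main} allows the same iteration with no assumption on $H$, and yields a general bound. We regard two polyhedral embeddings of a graph as equal if they have the same disks.

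\begin{theorem}
Let $G$ be a $3$-connected graph on at least five vertices, and let $\Sigma$ be a surface. Suppose that every embedding of $G$ in $\Sigma$ is polyhedral, and that there are exactly $k\ge1$ of them. If $H$ contains $G$ and does not embed in $\Sigma$, then $H$ has a minor with the same two properties and at most $|E(G)|+6k+4$ edges. The term $6k+4$ can be replaced by $6k$ if $H$ is $3$-connected, and by $4k$ if $H$ is \qfc.
\end{theorem}

\emph{Proof:}
We use induction on $k$. Let $\D$ be the disk system of one of the embeddings. No model in $H$ is extendable, so $H$ contains an enlargement $G^+$, chosen according to the strongest applicable part of Theorem~\ref{thm:main}(a)--(c). Let $S$ be the non-extendable model in $G^+$ from the proof of Lemma~\ref{lem:converse}. Every embedding of $G^+$ in $\Sigma$ induces through $S$ a disk system $\D'\ne\D$ of $G$, with respect to which $S$ is extendable.

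If $G^+$ is an \ext{11}, then the last paragraph of that proof applies equally to $\D'$. So $G^+$ does not embed in $\Sigma$, and it has at most $|E(G)|+10$ edges, as required.

Otherwise $G^+$ is an \ext{$i$} with $i\le10$. It is $3$-connected, being built from $G$ by standard operations that preserve $3$-connectivity: splitting a vertex, adding an edge or a vertex of degree three, and joining a vertex that subdivides an edge to a vertex off that edge or to one that subdivides another edge. In any embedding of $G^+$ in $\Sigma$, every non-contractible closed curve meets $S$, and hence $G^+$, at least three times. So the embedding is polyhedral \cite[Section~5.5]{MT}.

We claim that each $\D'$ is induced by at most one embedding of $G^+$. By Theorem~\ref{thm:rigid} and Lemma~\ref{lem:reroute} we may assume that all $S$-bridges are rigid. By (F), the face of $S$ in which each bridge is drawn is then determined. A disk together with its bridges and a new vertex adjacent to all vertices of the disk is a $3$-connected planar graph, so its face boundaries are determined by Whitney's theorem. This proves the claim.

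Hence $G^+$ has at most $k-1$ embeddings in $\Sigma$. It has at most six more edges than $G$, and at most four more if $H$ is \qfc. If it has no embedding we are done, and otherwise we apply the induction hypothesis to $G^+$ and $H$.~\qed

\end{document}
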